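\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}

\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ttheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\begin{document}

\title{A short proof of Golota's classification of codimension 1 foliations on threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Golota's classification of codimension 1 foliations with non-big canonical class and positive algebraic rank on threefolds of general type. It is based on a single supporting hyperplane of the big cone. The proof needs no hypothesis on the singularities, applies in dimension $n$ when the algebraic rank is at least $n-2$, and shows that a non-trivial transcendental part is always Hilbert modular. We also give a brief proof of Golota's theorem on purely transcendental foliations that are regular in codimension $2$.
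\end{abstract}

\maketitle

\section{Introduction}

Birational geometry sorts varieties by the positivity of $K_X$, and foliations by the positivity of $K_{\FF}$. When the first class is big and the second is not, the foliation is expected to be very special. On surfaces this is a theorem of Brunella and McQuillan \cite{Bru03, McQ08}: up to birational equivalence, such a foliation is an isotrivial fibration or a Hilbert modular foliation.

Golota \cite[Theorem (A)]{Gol21} extended this description to codimension $1$ foliations on threefolds with canonical singularities and positive algebraic rank $r_a(\FF)$. Our main purpose is to give a simpler proof of that result. We obtain it in the following form.

\begin{ttheorem}[A]
Let $X$ be a smooth projective variety of general type and of dimension $n \geqslant 3$. Let $\FF$ be a codimension $1$ foliation on $X$ with $K_{\FF}$ not big.
\begin{enumerate}
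\item If $\FF$ is algebraically integrable, there are a generically finite morphism $f \colon X' \to X$, a curve $C$ and a birational map $X' \dashrightarrow V \times C$ which takes $f^{-1}\FF$ to the relative tangent bundle of $V \times C \to C$.
\item If $r_a(\FF) = n-2$, there are a birational morphism $f \colon X' \to X$, a birationally isotrivial fibration $X' \to S$ onto a smooth surface, and a foliation $\GG$ on $S$ with reduced singularities whose pullback to $X'$ is $f^{-1}\FF$. Moreover, $\nu(K_{\GG}) = 1$ and $\GG$ is birational to a Hilbert modular foliation.
\end{enumerate}
\end{ttheorem}

For $n = 3$ the two cases cover all foliations of positive algebraic rank. In \cite{Gol21} the foliation $\GG$ is shown to be Hilbert modular provided that $\FF$ is non-abundant. This proviso and the hypothesis of canonical singularities both turn out to be unnecessary.

As in \cite{Gol21}, the two main external inputs are Kawamata's inequality for the relative canonical class and the theorem of Brunella and McQuillan on non-abundant foliations on surfaces. Part (1) follows quickly from the first, by the same reasoning as in \cite{Gol21}. The substance of the theorem is part (2), which Golota proves by running through the possible values of $\nu(K_{\GG})$ and of the variation of the fibration. That analysis uses the lists of foliations of Kodaira dimension $0$ and $1$, movable intersection products, semistable reduction, the moduli space of curves, and Schumacher's results on the relative canonical bundle and the Weil--Petersson form.

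We replace all of this with one linear form $\alpha$ separating $K_{\FF}$ from the big cone. It descends to a nef class $\beta$ on $S$ such that
$$K_{\GG} \cdot \beta = 0 < (K_S + B) \cdot \beta$$
for some invariant curve $B$. A curve of log general type has no vector fields tangent to its boundary, and this forces $\beta$ to be positive on every pencil. Together with a short argument on global vector fields, it follows that $\GG$ is Hilbert modular and $\beta^2 = 0$. If the fibration were not isotrivial, $\beta$ would itself be proportional to the class of a pencil, which is impossible.

The decomposition of $K_{\FF}$, the use of Kawamata's inequality after a base change, and the idea of comparing $K_X$ with $K_S + B$ are taken from \cite{Gol21}. Testing a foliation against a class dual to the pseudoeffective cone is familiar from the work of Campana and P\u{a}un \cite{CP19}, although we do not use their results.

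The second theorem of \cite{Gol21} concerns foliations of algebraic rank $0$.

\begin{ttheorem}[B]
Let $X$ be a smooth projective variety of general type and of dimension $n \geqslant 2$. Let $\FF$ be a purely transcendental codimension $1$ foliation on $X$ such that $K_{\FF}$ is not big and $\Sing(\FF)$ has codimension at least $3$. Then $\FF$ is the pullback of a Hilbert modular foliation under a morphism $X \to \mathbb{D}^r/\Gamma$ which is generically finite onto its image.
\end{ttheorem}

Golota applies Touzet's structure theorem \cite{Tou16} to a surface in a blow-up of $X$, and extends the resulting map by a Lefschetz theorem and the theorem of Corlette and Simpson. The extension step can be skipped once the conormal bundle is known to be nef. This nefness goes back to Brunella \cite{Bru97} for surfaces and to Druel in higher dimension; see \cite[Theorem 1.2]{Dru24} for regular foliations, and \cite[Section 4]{Dru24} for a more general statement and applications to varieties of general type. We include a direct proof so that both theorems of \cite{Gol21} are covered, but the idea behind this second simplification is not ours.

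Section \ref{prelim} fixes notation and recalls what we need about foliations. Theorem (A) is proved in Section \ref{main1} and Theorem (B) in Section \ref{main2}.

\section{Preliminaries} \label{prelim}

\subsection{Divisors}
We work over $\CC$. For a smooth projective variety $X$, let $N^1(X)$ be the real vector space of divisors modulo numerical equivalence. The big classes form an open convex cone in it, whose closure is the pseudoeffective cone. We write $\kappa(D)$ for the Kodaira--Iitaka dimension of $D$.

Let $D = P + N$ be the Zariski decomposition of a pseudoeffective divisor on a surface. The numerical dimension $\nu(D)$ is $0$ if $P \equiv 0$, is $2$ if $P^2 > 0$, and is $1$ otherwise. If $\kappa(D) = \nu(D) = 0$, then $D \sim_{\QQ} N$. We use the Hodge index theorem in the following form: \emph{two nonzero nef classes on a surface with intersection number zero are positive multiples of each other and have square zero.}

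\subsection{Foliations}
A foliation on $X$ is a saturated subsheaf $\FF \subset T_X$ closed under the Lie bracket, and $K_{\FF}$ is the divisor class of $(\det \FF)^*$. In codimension $1$, the forms vanishing on $\FF$ make up the conormal line bundle $N^*_{\FF} \subset \Omega^1_X$, and $K_X = K_{\FF} + N^*_{\FF}$. A \emph{Hilbert modular foliation} is the foliation induced by a coordinate projection $\mathbb{D}^r \to \mathbb{D}$ on the quotient of the polydisc by an irreducible lattice $\Gamma \subset \Aut(\mathbb{D})^r$, $r \geqslant 2$, or on a compactification of this quotient. Cocompact lattices are allowed.

A \emph{rational fibration} is a dominant rational map $\pi \colon X \dashrightarrow Y$ of smooth projective varieties such that $\CC(Y)$ is algebraically closed in $\CC(X)$. Every foliation can be written as $\FF = \pi^{-1}\GG$, where $\pi$ is a rational fibration and $\GG$ is \emph{purely transcendental}: no positive-dimensional subvariety through a very general point of $Y$ is tangent to $\GG$ (see \cite[Section 2]{LPT18}). We call $\pi$ the \emph{algebraic reduction} of $\FF$ and put $r_a(\FF) = \dim X - \dim Y$.

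A foliation on a surface acquires reduced singularities after finitely many blow-ups \cite{Sei68}. We need the following results of Miyaoka, McQuillan and Brunella; see \cite[Chapters 7--9]{Bru15}, \cite{McQ08} and \cite{Bru03}.

\begin{theorem} \label{surfaces}
Let $\GG$ be a foliation with reduced singularities on a smooth projective surface $S$. Assume that $\GG$ is not algebraically integrable.
\begin{enumerate}
\item The class $K_{\GG}$ is pseudoeffective. If $K_{\GG} = P + N$ is its Zariski decomposition, then $\Supp N$ is the exceptional locus of a birational morphism from $S$ to a normal projective surface.
\item If $\kappa(K_{\GG}) \neq \nu(K_{\GG})$, then $\nu(K_{\GG}) = 1$ and $\GG$ is birational to a Hilbert modular foliation.
\end{enumerate}
\end{theorem}

The contraction in (1) is usually stated on a relatively minimal model, where it produces cyclic quotient singularities. On any other reduced model, $\Supp N$ is therefore contained in the exceptional locus of a morphism to a surface with rational singularities, and it can be contracted by \cite[Theorem 2.3]{Art62}.

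\subsection{The canonical class of a pullback}
Let $\pi \colon X \dashrightarrow Y$ be a rational fibration. Choose a birational morphism $f \colon X' \to X$, with $X'$ smooth and projective, such that $\pi' = \pi \circ f$ is a morphism. The pullback $\pi^* = f_*\pi'^*$ does not depend on this choice. It induces a linear map $N^1(Y) \to N^1(X)$ which preserves pseudoeffectivity.

We say that $\pi$ \emph{contracts no divisor} if the image of every prime divisor of $X$ has codimension at most $1$ in $Y$. By the flattening theorem \cite{Ray72}, this holds after replacing $Y$ with a higher smooth model, and it persists under further blow-ups of $Y$. The variety $X$ is left unchanged.

Assume that $\pi$ contracts no divisor, and let $D \subset X$ be a prime divisor. If $D$ dominates $Y$, then $\pi$ is a submersion at a general point of $D$, and we put $m_D = 1$. Otherwise $D$ dominates a prime divisor $E$, and we let $m_D$ be the coefficient of $D$ in $\pi^*E$. Near a general point of $D$ there are then analytic coordinates in which
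\begin{equation} \label{local}
\pi(x, y, z) = (u, y) = (x^{m_D}, y), \qquad D = \{x = 0\}, \quad E = \{u = 0\},
\end{equation}
where $y$ and $z$ are tuples. Define
$$R = \sum_D (m_D - 1)D, \qquad K_{\pi} = K_X - \pi^*K_Y - R.$$
The next formulas are standard, and we recall the computation.

\begin{lemma} \label{formula}
Let $\pi \colon X \dashrightarrow Y$ be a rational fibration which contracts no divisor.
\begin{enumerate}
\item If $Y$ is a curve and $\FF$ is the foliation by fibers of $\pi$, then $K_{\FF} = K_{\pi}$.
\item Let $Y$ be a surface and $\FF = \pi^{-1}\GG$ for a foliation $\GG$ by curves. Write $R = R^{\mathrm{inv}} + R'$, where $R^{\mathrm{inv}}$ is the part lying over $\GG$-invariant curves. Then $K_{\FF} = K_{\pi} + \pi^*K_{\GG} + R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{local} with $m = m_D$. In case (1) we have $\pi^*du = mx^{m-1}dx$, so $N^*_{\FF} = \pi^*K_Y + R$. In case (2), a local generator $a\,du + b\,dy$ of $N^*_{\GG}$ pulls back to $ma\,x^{m-1}dx + b\,dy$. If $E$ is not invariant, then $b$ is a unit at a general point of $E$. If $E$ is invariant, then $a$ is a unit there and $u$ divides $b$, so the pullback vanishes to order exactly $m-1$. Hence $N^*_{\FF} = \pi^*N^*_{\GG} + R^{\mathrm{inv}}$. In both cases the claim follows from $K_{\FF} = K_X - N^*_{\FF}$.
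\end{proof}

\section{Foliations with large algebraic rank} \label{main1}

\subsection{Fibrations with fibers of general type}
The \emph{variation} $\Var(\pi)$ is the least transcendence degree over $\CC$ of an algebraically closed subfield of $\overline{\CC(Y)}$ over which the geometric generic fiber of $\pi$ is birationally defined. A fibration is \emph{birationally isotrivial} if $\Var(\pi) = 0$, that is, if it becomes birational to a product after a generically finite base change.

\begin{theorem}[{\cite[Corollary 1.2]{Kaw85}}] \label{kawamata}
Let $\pi \colon X \to Y$ be a surjective morphism of smooth projective varieties with connected fibers. If the general fiber is of general type, then
$$\kappa(K_X - \pi^*K_Y) \geqslant \dim X - \dim Y + \Var(\pi).$$
\end{theorem}

Kawamata assumes that the geometric generic fiber has a good minimal model. This is classical for curves and surfaces of general type, which suffices for threefolds, and it holds in all dimensions by \cite{BCHM10}. The usual covering trick (compare \cite[Section 7]{CKT16}) allows us to subtract $R$.

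\begin{lemma} \label{variation}
Let $X$ be of general type, and let $\pi \colon X \dashrightarrow Y$ be a rational fibration which contracts no divisor. Then $\kappa(K_{\pi}) \geqslant \dim X - \dim Y + \Var(\pi)$.
\end{lemma}

\begin{proof}
Let $k$ be the least common multiple of the numbers $m_D$. Choose $h \in \CC(Y)^*$ with a simple zero along the image of each component of $R$. Let $\overline{Y} \to Y$ and $p \colon \overline{X} \to X$ be the normalizations in the fields obtained by adjoining $h^{1/k}$. The induced map $\overline{\pi} \colon \overline{X} \dashrightarrow \overline{Y}$ contracts no divisor. It has the same geometric generic fiber as $\pi$, and this fiber is of general type because $X$ is.

We claim that $K_{\overline{X}} - \overline{\pi}^*K_{\overline{Y}} = p^*K_{\pi}$. The map $p$ is unramified along divisors dominating $Y$. Consider a prime divisor $\overline{D}$ over a divisor $D$ as in \eqref{local}. Put $m = m_D$, and write $\overline{Y} \to Y$ locally as $u = t^e$. By construction $m$ divides $e$, so the locus $x^m = t^e$ splits into the smooth branches $x = \zeta t^{e/m}$ with $\zeta^m = 1$. Thus $t$ is a local equation of $\overline{D}$, and $p$ has ramification index $e/m$. By the Hurwitz formula, the coefficient of $\overline{D}$ in $K_{\overline{X}} - \overline{\pi}^*K_{\overline{Y}} - p^*(K_X - \pi^*K_Y)$ is
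$$\Big(\frac{e}{m} - 1\Big) - (e - 1) = -\frac{e}{m}(m-1).$$
This is its coefficient in $-p^*R$, which proves the claim.

Now resolve $\overline{Y}$, $\overline{X}$ and $\overline{\pi}$, and apply Theorem \ref{kawamata}. Since $\overline{\pi}$ contracts no divisor, the relative canonical class of the resolved map pushes forward to $p^*K_{\pi}$ on $\overline{X}$. Birational pushforward does not decrease $\kappa$, and $\kappa(p^*K_{\pi}) = \kappa(K_{\pi})$.
\end{proof}

\subsection{A numerical criterion on surfaces}

\begin{proposition} \label{criterion}
Let $\GG$ be a foliation with reduced singularities on a smooth projective surface $S$, and assume that $\GG$ is not algebraically integrable. Let $B$ be a reduced $\GG$-invariant divisor, possibly zero. Let $\beta \in N^1(S)$ be a nef class such that
\begin{equation} \label{beta}
K_{\GG} \cdot \beta = 0 < (K_S + B) \cdot \beta.
\end{equation}
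Then the following hold.
\begin{enumerate}
\item We have $D \cdot \beta > 0$ for every divisor $D$ with $h^0(S, D) \geqslant 2$.
\item The foliation $\GG$ is birational to a Hilbert modular foliation, $\nu(K_{\GG}) = 1$, and $\beta^2 = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $D \cdot \beta = 0$. The moving part of a pencil in $|D|$ is nef and orthogonal to $\beta \neq 0$. By the Hodge index theorem it is proportional to $\beta$ and has square zero, so it has no base points. Its Stein factorization is a fibration $q \colon S \to T$ onto a curve, and \eqref{beta} holds with the general fiber $F$ in place of $\beta$.

The rest is the classical argument for foliations transverse to a fibration. The map $dq \colon \GG \to q^*T_T$ is nonzero, since $\GG$ is not algebraically integrable. Its zero divisor has degree $K_{\GG} \cdot F = 0$ on $F$, so it lies in finitely many fibers. Hence, over a dense Zariski open set $T^{\circ} \subset T$, this map is an isomorphism, $q$ is smooth and $B$ is \'etale. If $t$ is a local coordinate on $T^{\circ}$, then $\partial_t$ lifts to a vector field tangent to $\GG$, and therefore to $B$. Its flow identifies nearby fibers together with their intersections with $B$.

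Thus all the marked fibers over $T^{\circ}$ are isomorphic to $(F, B|_F)$. The scheme of such isomorphisms surjects onto $T^{\circ}$, and it is of finite type because $K_F + B|_F$ is ample. So some smooth algebraic curve $T'$ maps to it and dominates $T^{\circ}$. After base change to $T'$ the family becomes $(F, B|_F) \times T'$. On this product the foliation is generated by $\partial_t + w_t$, where $w_t$ is a section of $T_F(-B|_F)$. This line bundle has degree $-(K_S + B) \cdot F < 0$, so $w_t = 0$. The leaves are then the algebraic curves $\{\mathrm{pt}\} \times T'$, a contradiction.

(2) By (1) and \eqref{beta} we have $\kappa(K_{\GG}) \leqslant 0$. Let $K_{\GG} = P + N$ be the Zariski decomposition. Since $\beta$ is nef, it is orthogonal to $P$ and to every component of $N$.

Suppose that $\kappa(K_{\GG}) = \nu(K_{\GG})$. Then both are zero and $K_{\GG} \sim_{\QQ} N$. Let $c \colon S \to S_0$ be the contraction of $\Supp N$. The class $c_*K_{\GG}$ is torsion, so it becomes trivial on a normal cyclic cover $p \colon S_1 \to S_0$ which is \'etale outside a finite set. The induced foliation on $S_1$ is therefore generated by a global vector field $v \in H^0(S_1, T_{S_1}) = \Lie \Aut^0(S_1)$. This field is tangent to the reduced divisor $B_1 = p^*c_*B$.

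Let $A$ be the identity component of the stabilizer of $B_1$ in the algebraic group $\Aut^0(S_1)$. It contains the flow of $v$. Its orbits are algebraic and a very general leaf is not, so $A$ has a two-dimensional orbit. Hence $v \wedge w \neq 0$ for some $w \in \Lie A$. Both fields are tangent to $B_1$, so $v \wedge w$ is a nonzero section of
$$-(K_{S_1} + B_1) = -p^*c_*(K_S + B).$$
Pushing its divisor forward to $S_0$ and taking the strict transform on $S$, we get $-(K_S + B) \sim_{\QQ} E + E'$, where $E \geqslant 0$ and $\Supp E' \subset \Supp N$. Then $(K_S + B) \cdot \beta = -E \cdot \beta \leqslant 0$, contrary to \eqref{beta}.

So $\kappa(K_{\GG}) \neq \nu(K_{\GG})$. By Theorem \ref{surfaces}, the foliation $\GG$ is birational to a Hilbert modular foliation and $\nu(K_{\GG}) = 1$. Finally, $P$ is a nonzero nef class orthogonal to $\beta$, so $\beta^2 = 0$.
\end{proof}

The anticanonical section in part (2) also appears in \cite{Gol21}, where it is obtained from McQuillan's description of foliations of numerical dimension $0$ by algebraic groups.

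\subsection{The classification}

\begin{proof}[Proof of Theorem (A)]
Let $\pi \colon X \dashrightarrow Y$ be the algebraic reduction of $\FF$, with $Y$ chosen so that $\pi$ contracts no divisor.

In case (1), $Y$ is a curve. Lemmas \ref{formula} and \ref{variation} give $n - 1 \geqslant \kappa(K_{\FF}) \geqslant n - 1 + \Var(\pi)$, so $\Var(\pi) = 0$. Hence, after a finite base change $C \to Y$, the fibration is birational over $C$ to a product $V \times C$. We take for $X'$ a smooth model of this base change which maps to $X$.

In case (2), $Y = S$ is a surface and $\FF = \pi^{-1}\GG$, where $\GG$ is not algebraically integrable. After blowing up $S$ we may assume that $\GG$ has reduced singularities.

\emph{Step 1: The foliation $\GG$ is Hilbert modular.} The class $K_{\FF}$ lies outside the open convex cone of big classes. So there is a linear form $\alpha$ on $N^1(X)$ which is positive on big classes and satisfies $\alpha(K_{\FF}) \leqslant 0$. By continuity $\alpha$ is nonnegative on pseudoeffective classes. In the formula
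$$K_{\FF} = K_{\pi} + \pi^*K_{\GG} + R'$$
all three summands are pseudoeffective, by Lemma \ref{variation} and Theorem \ref{surfaces}. Therefore
\begin{equation} \label{vanishing}
\alpha(K_{\pi}) = \alpha(\pi^*K_{\GG}) = \alpha(R') = 0.
\end{equation}
Let $B$ be the reduced image of $R^{\mathrm{inv}}$ in $S$. It is $\GG$-invariant, and $R^{\mathrm{inv}} \leqslant \pi^*B$. Since $K_X$ is big,
$$0 < \alpha(K_X) = \alpha(K_{\pi} + R' + \pi^*K_S + R^{\mathrm{inv}}) \leqslant \alpha(\pi^*(K_S + B)).$$
Define $\beta \in N^1(S)$ by $D \cdot \beta = \alpha(\pi^*D)$ for all $D \in N^1(S)$. Then $\beta$ is nef and satisfies \eqref{beta}. Proposition \ref{criterion} shows that $\GG$ is birational to a Hilbert modular foliation, that $\nu(K_{\GG}) = 1$, and that $\beta^2 = 0$.

\emph{Step 2: The fibration is birationally isotrivial.} Suppose that $\Var(\pi) \geqslant 1$. Then $\kappa(K_{\pi}) \geqslant n-1$ by Lemma \ref{variation}, and $K_{\pi}$ is not big by \eqref{vanishing}. So some system $|mK_{\pi}|$ defines a map with image of dimension $n-1$. Let $f \colon X' \to X$ resolve both this map and $\pi$. Put $\pi' = \pi \circ f$, and let $M$ be the free part of $f^*|mK_{\pi}|$. The form $\alpha' = \alpha \circ f_*$ is positive on big classes of $X'$. Also $\alpha'(M) = 0$, because $f_*M$ and $mK_{\pi} - f_*M$ are both effective classes.

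Let $\varphi \colon X' \to Z$ be the Stein factorization of the morphism given by $M$. Then $M$ is the pullback of an ample class on $Z$, and $M^{n-1}$ is numerically a positive multiple of the general fiber of $\varphi$, which is an irreducible curve. A divisor $L$ with $L \cdot M^{n-1} > 0$ is therefore $\varphi$-big. Hence $L + kM$ is big for $k \gg 0$, and
$$\alpha'(L) = \alpha'(L + kM) > 0.$$
It follows that the nonzero linear forms $\alpha'$ and $L \mapsto L \cdot M^{n-1}$ define the same half-space, so they are positive multiples of each other. By the projection formula, $\beta$ is a positive multiple of $\pi'_*(M^{n-1})$.

For general $M_1, \ldots, M_{n-1} \in |M|$, consider the effective divisors
$$D = \pi'_*(M_1 \cdots M_{n-1})$$
on $S$. They are nonzero because $\beta \neq 0$. They are linearly equivalent because pushforward preserves rational equivalence. No curve $C \subset S$ is a component of all of them, since $n-1$ general members of the free system $|M|$ meet $\pi'^{-1}(C)$ in a finite set. Thus $h^0(S, D) \geqslant 2$. But $D \cdot \beta$ is a multiple of $\beta^2 = 0$, which contradicts Proposition \ref{criterion}(1).

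Hence $\Var(\pi) = 0$, and any resolution of the indeterminacy of $\pi$ has the required properties.
\end{proof}

\section{Purely transcendental foliations} \label{main2}

Like the proof in \cite{Gol21}, our proof of Theorem (B) rests on Touzet's structure theorem. The statement below combines \cite[Theorem 1]{Tou16} with the dichotomy for conormal bundles of positive numerical dimension established in \cite{Tou13, Tou16}; see \cite[Section 1]{Tou16}.

\begin{theorem} \label{touzet}
Let $\FF$ be a codimension $1$ foliation on a smooth projective variety $X$, with $N^*_{\FF}$ nef and not numerically trivial. Then either $\FF$ is algebraically integrable or $\kappa(N^*_{\FF}) = -\infty$. In the second case $\FF$ is the pullback of a Hilbert modular foliation under an analytic morphism $\Psi \colon X \to \mathbb{D}^r/\Gamma$.
\end{theorem}

The hypothesis is supplied by the following form of Druel's alternative \cite[Theorem 1.2]{Dru24}.

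\begin{lemma} \label{nef}
Let $\FF$ be a codimension $1$ foliation on a smooth projective variety $X$ of dimension $n \geqslant 2$, such that $\Sing(\FF)$ has codimension at least $3$. If $N_{\FF}$ is not pseudoeffective, then $N^*_{\FF}$ is nef.
\end{lemma}

\begin{proof}
Put $L = N^*_{\FF}$. By the Baum--Bott formula \cite{BB72}, the class $c_1(L)^2$ is a linear combination of the codimension $2$ components of $\Sing(\FF)$, so it vanishes. Since $-L$ is not pseudoeffective, the duality theorem of \cite{BDPP13} gives a birational morphism $\mu \colon X' \to X$, with $X'$ smooth and projective, and very ample divisors $H_i$ on $X'$ such that $\mu^*L \cdot H_1 \cdots H_{n-1} > 0$.

Suppose that $L$ is not nef, and choose an irreducible curve $C \subset X'$ with $\mu^*L \cdot C < 0$. For $k \gg 0$, the members of $|kH_i|$ containing $C$ define an embedding of $X' \setminus C$. Intersect general such members for $i = 2, \ldots, n-1$; if $n = 2$, take $X'$ itself. By Bertini's theorem we obtain an irreducible, generically reduced surface which contains $C$ and passes through a general point of $X'$ transversally to the foliation.

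Let $W$ be a resolution of this surface. Let $L_W$ and $H_W$ be the pullbacks of $L$ and $H_1$, and let $C_W \subset W$ be an irreducible curve mapping onto $C$. Then
$$L_W^2 = 0, \qquad L_W \cdot H_W > 0, \qquad L_W \cdot C_W < 0.$$
For small rational $\varepsilon > 0$, the class $L_W - \varepsilon C_W$ has positive square and positive intersection with the nef class $H_W$. It is big by Riemann--Roch, and so $L_W$ is big. On the other hand, pulling back $1$-forms gives a nonzero map $L_W \to \Omega^1_W$. This contradicts Bogomolov's theorem \cite{Bog79} that an invertible subsheaf of $\Omega^1_W$ has Kodaira--Iitaka dimension at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem (B)]
Since $K_X$ is big and $K_{\FF} = K_X + N_{\FF}$ is not, $N_{\FF}$ is not pseudoeffective. Hence $N^*_{\FF}$ is not numerically trivial, and it is nef by Lemma \ref{nef}. As $\FF$ is not algebraically integrable, Theorem \ref{touzet} provides the morphism $\Psi$. Its general fibers are projective subvarieties tangent to $\FF$. They are finite because $\FF$ is purely transcendental.
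\end{proof}

Our arguments do not treat purely transcendental foliations with singularities in codimension $2$, the subject of \cite[Question 1]{Gol21}. The form $\alpha$ still exists in that setting, and Proposition \ref{criterion} suggests the following.

\begin{question}
Let $\FF$ be a purely transcendental codimension $1$ foliation on a smooth threefold $X$ of general type. Let $\alpha$ be a linear form on $N^1(X)$ which is positive on big classes and vanishes on $K_{\FF}$. Is $\alpha(D) > 0$ whenever $h^0(X, D) \geqslant 2$?
\end{question}

\end{document}
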